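\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ord}{ord}

\subjclass[2020]{32V40, 32H40, 32D15, 32V25}
\keywords{CR manifold of higher codimension; analytic continuation; Pinchuk--Vitushkin theorem; model surface; holomorphic correspondence}

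\begin{document}

\begin{abstract}
A CR manifold of arbitrary codimension is called {\it strictly pseudoconvex} if, at every point, some scalar component of its Levi form is positive definite. We prove that local equivalences between real-analytic strictly pseudoconvex CR manifolds of finite type continue analytically along all paths, provided that the target is compact, has no local infinitesimal automorphisms and lies in the boundary of a strictly pseudoconvex domain. The last condition is not needed if the source has depth $2$ or CR dimension $1$. For simply connected targets, it is enough that the Lie algebra of infinitesimal automorphisms has trivial centre. This carries the continuation theorem of Pinchuk and Vitushkin from hypersurfaces to all codimensions. In particular, a compact simply connected manifold of this kind is determined by its Taylor series at one point. An example in codimension $3$ shows that this statement, which for hypersurfaces needs no hypothesis on the automorphisms, is false without one. We also prove that a local equivalence between the real-analytic boundaries of two bounded domains, pseudoconvex or not, extends to a proper holomorphic correspondence, whenever the boundaries are connected and have no local infinitesimal automorphisms.
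\end{abstract}

\title[Analytic continuation of CR equivalences]{On the analytic continuation of equivalences\\ between CR manifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A {\it CR structure} on a real manifold $M$ is an involutive subbundle $\cD^{10}\subset T^\bC M$ which meets its conjugate only in the zero section. Its real part is a distribution $\cD\subset TM$, whose corank is the {\it codimension} of $M$. One says that $M$ is of {\it finite type} if the iterated brackets of sections of $\cD$ span every tangent space. The length of the brackets needed for this is the {\it depth}. One says that $M$ is {\it strictly pseudoconvex} if at each point its vector valued Levi form has a positive definite scalar component.

The local equivalence problem for such manifolds is treated by Tanaka's theory \cite{Ta} and by Beloshapka's method of model surfaces \cite{Be}. For instance, the totally nondegenerate CR manifolds of depth at least $3$ are all strictly pseudoconvex. The proof of Beloshapka's maximum conjecture, completed by Sabzevari and Spiro \cite{SS} and by Gregorovi\v c \cite{Gr}, shows that the equivalences between regular manifolds of this class are determined by first order jets. We are concerned with the global question behind this theory, which goes back to Poincar\'e \cite{Po}: {\it does the local geometry of a compact real-analytic CR manifold determine the whole manifold?}

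For strictly pseudoconvex hypersurfaces the answer is classical. Local automorphisms of a sphere are global, by Poincar\'e and Alexander \cite{Al}. Pinchuk \cite{Pi1, Pi2} proved that a germ of equivalence between real-analytic strictly pseudoconvex hypersurfaces of $\bC^N$ continues along every path, if the target is the sphere or is compact and non-spherical. Vitushkin, Ezhov and Kruzhilin \cite{VEK} extended this to hypersurfaces of arbitrary complex manifolds. These proofs use the Chern--Moser theory, and so are tied to codimension one.

In higher codimension, the continuation theorems known to us require an algebraic target. They include those of Tumanov and Henkin \cite{TH} and of Kaup and Zaitsev \cite{KZ} on orbits in Hermitian symmetric spaces, that of Hill and Shafikov \cite{HS} on correspondences into algebraic submanifolds of projective space, and that of Mir and Zaitsev \cite{MZ} on maps into spheres. Algebraicity provides globally defined Segre varieties in the target, as in Webster's work \cite{We}. A general real-analytic target has none.

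Our main result is the following (Theorem \ref{main}): {\it let $M$ and $M'$ be real-analytic strictly pseudoconvex CR manifolds of finite type and of any codimension, with $M'$ compact and without local infinitesimal automorphisms. If $M$ has depth $2$ or CR dimension $1$, or if $M'$ lies in the boundary of a strictly pseudoconvex domain, then every germ of CR equivalence from $M$ to $M'$ continues along every path in $M$.} No regularity is assumed, so the Tanaka symbol and its growth vector may change from point to point. If $M'$ is simply connected, infinitesimal automorphisms are allowed, as long as their Lie algebra has trivial centre.

It follows that two compact manifolds of this kind which are formally equivalent at one pair of points have a common finite covering, and are CR diffeomorphic if they are simply connected (Corollary \ref{global}). For hypersurfaces, the last statement holds with no hypothesis on the automorphisms. In higher codimension it does not. We construct two compact, simply connected, strictly pseudoconvex CR manifolds of codimension $3$ which share a dense open set and are not even homotopy equivalent (Example \ref{example}).

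The first half of our proof makes no use of pseudoconvexity, and it gives a new result also for hypersurfaces. Shafikov \cite{Sh} showed that a local equivalence between the boundaries of two bounded real-algebraic domains extends to a proper holomorphic correspondence. We prove this for {\it real-analytic} boundaries without local infinitesimal automorphisms (Theorem \ref{domains}).

The proof has two parts. First, in the absence of symmetries, the graphs of all continuations of a germ lie in one subanalytic set of the same dimension as $M$. The Cauchy--Riemann equations then force the germ to continue outside a set of codimension two. The idea of comparing jets of structures through semialgebraic conditions comes from Gromov \cite{Gro}, and was used in CR geometry in \cite{BRZ}. Second, at a possible singular point we expand the map in weighted homogeneous terms, in the spirit of Pinchuk's scaling method. Strict pseudoconvexity implies that the leading term is an isomorphism of model surfaces, and this removes the singularity.

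We do not know whether the conditions on the depth or on the embedding can be omitted from Theorem \ref{main}. Nor do we know whether an example like Example \ref{example} exists with both manifolds analytically embedded in Euclidean spaces.

The necessary facts on model surfaces, Segre chains and subanalytic sets are collected in \S 2. The precise statements and the example are in \S 3. Continuation outside codimension two and Theorem \ref{domains} are proved in \S 4, and the main theorem in \S 5.

\section{Preliminaries}

All CR manifolds are connected and real-analytic, of CR dimension $n\geq 1$ and codimension $d\geq 1$. We put $N=n+d$ and $m=2n+d$. CR maps and infinitesimal automorphisms are real-analytic as well. Locally, we regard a CR manifold as a generic submanifold of $\bC^N$, and a CR map as the restriction of a holomorphic map. An {\it equivalence} is a CR map which is a local diffeomorphism. The Levi form is denoted by $\cL$ and takes values in $(TM/\cD)^\bC$. Our general reference is \cite{BER}.

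\subsection{Finite type and model surfaces}\label{models}

Let $M$ and $M'$ be of finite type, with the same $n$ and $d$. We use three immediate consequences of the bracket condition.
\begin{itemize}
\item[(F1)] A map whose differential vanishes on $\cD$ is constant. In particular, real valued CR functions are constant.
\item[(F2)] A real-analytic hypersurface of $M$ is tangent to $\cD$ only along a nowhere dense analytic subset.
\item[(F3)] A CR map $M\to M'$ whose differential is injective on $\cD$ is an equivalence. Indeed, sections of $\cD'$ lift to sections of $\cD$, so their brackets lie in the image of the differential.
\end{itemize}

By the theorem of Bloom and Graham \cite[Ch.~4]{BER}, at each $p\in M$ there are holomorphic coordinates $Z=(z,w)\in\bC^n\times\bC^d$, and weights $1$ for the $z_j$ and $2=m_1\leq\dots\leq m_d$ for the $w_k$, in which $p=0$ and $M$ is given by
\[
\Im w=\Phi(z,\bar z,u),\qquad u=\Re w,\qquad \Phi_k=P_k+(\text{terms of weight}>m_k).
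\]
Here $\Phi(z,0,u)=\Phi(0,\bar z,u)=0$, each $P_k$ is a real homogeneous polynomial of weight $m_k$, and the {\it model surface} $Q=\{\Im w=P\}$ is of finite type. We call such coordinates {\it adapted}.

Let $\delta_r$ be the weighted dilations and $\cE$ the holomorphic vector field which generates them. The manifolds $M_r=\delta_r^{-1}(M)$ form an analytic family with $M_0=Q$. We denote by $\cH(z,z)$ the part of weight $2$ of $\Phi$. It is a $\bC^d$-valued Hermitian form and, up to a constant factor, it is the Levi form at $p$. Hence, if $M$ is strictly pseudoconvex, so is $Q$, first near $0$ and then everywhere by dilation. The depth at $p$ is $m_d$.

\subsection{Reflection identities and Segre chains}

Write $M$ in the form $w=\Theta(z,\bar Z)$. Its complexification $\cM$, in the variables $Z$ and $\zeta=(\chi,\tau)$, is given by $w=\Theta(z,\zeta)$ or, equivalently, by $\tau=\bar\Theta(\chi,Z)$. The vector fields $L_j=\partial_{\chi_j}+\bar\Theta_{\chi_j}\cdot\partial_\tau$ are tangent to $\cM$ and annihilate the functions of $Z$. A germ $H$ of a holomorphic map at $x\in M$ satisfies a {\it reflection identity} if
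\begin{equation}\label{refl}
H(Z)=\Psi(Z,\zeta,j^1_\zeta\bar H)\qquad\text{for }(Z,\zeta)\in\cM\text{ near }(x,\bar x),
\end{equation}
with $\Psi$ holomorphic. The next lemma is an instance of the Segre set method of Baouendi, Ebenfelt and Rothschild \cite{BER, BER2}. We prove it because we need to move both the base point and the manifold.

\begin{lem}\label{chains}
{\rm (i)} Let $M$ be of finite type at $0$. Let $\Psi$ be affine in its last argument, with coefficients holomorphic near $(0,0)$. Then there is a ball $B$ about $0$ such that every solution of \eqref{refl} at a point $x\in M\cap B$ extends holomorphically to $B$. Moreover, formal solutions at $0$ converge.

{\rm (ii)} Let $M_r$, $M'_r$ be analytic families of generic submanifolds through $0$, with $M_0$ Levi nondegenerate and of finite type at $0$. Let $G:(M_0,0)\to(M'_0,0)$ be an equivalence. There is a ball $B$ about $0$ with the following property. Suppose that holomorphic maps $F_r$, sending $M_r$ into $M'_r$, converge to $G$ uniformly near a point of $M_0\cap B$ as $r\to0$. Then, for small $r$, they extend holomorphically to $B$ and converge there to $G$.
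\end{lem}

\begin{proof}
For $x\in M$ and $t=(t_1,\dots,t_{2k})\in(\bC^n)^{2k}$, define a chain of points by $Z_0=x$ and
\[
Z_j=(t_j,\bar\Theta(t_j,Z_{j-1}))\ \ (j\text{ odd}),\qquad Z_j=(t_j,\Theta(t_j,Z_{j-1}))\ \ (j\text{ even}).
\]
Finite type means that, for $x=0$ and some $k$, the map $t\mapsto Z_k$ has generic rank $N$ \cite[Ch.~10]{BER}.

Let $A_x$ be the affine subspace defined by $t_{2k-j}=t_j$ for $0<j<k$ and $t_{2k}=z(x)$. For $t\in A_x$ the chain retraces itself, so that $Z_{2k}=x$. The space $A_x$ contains the parameter $t^0$ of the trivial chain $x,\bar x,x,\dots$

Every polydisc $\Pi$ about $t=0$ contains a point $t^*\in A_0$ at which $t\mapsto Z_k$ has rank $N$. The last $d$ components of $Z_{2k}$ depend invertibly on those of $Z_k$, and the first $n$ are $t_{2k}$. So $t\mapsto Z_{2k}$ is a submersion at $t^*$. The implicit function theorem gives a ball $B$ and, for $x\in M\cap B$, holomorphic maps $\sigma_x:B\to\Pi$ with
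\[
Z_{2k}(x,\sigma_x(Z))=Z,\qquad \sigma_x(x)\in A_x .
\]
In a family $M_r$, the same ball works for all small $r$.

Differentiating \eqref{refl} along $\cM$, we express $j^l_ZH$ through $j^{l+1}_\zeta\bar H$. Applying this and the conjugate identity along the chain, we get
\begin{equation}\label{iter}
H(Z_{2k}(x,t))=\Lambda(x,t,j^{2k}_xH)\qquad\text{for }t\text{ near }t^0 .
\end{equation}
Suppose that the right hand side is holomorphic for all $t\in\Pi$. Both sides are then holomorphic near the convex set $A_x\cap\Pi$, so \eqref{iter} holds near $\sigma_x(x)$. Thus $\Lambda(x,\sigma_x(Z),j_x^{2k}H)$ extends $H$ to $B$.

In case (i), $\Lambda$ is affine in the jet, with coefficients holomorphic near $(x,t)=(0,0)$. So a fixed small $\Pi$ works for all $H$. If $H$ is a formal solution at $0$, then \eqref{iter} shows that its composition with a holomorphic map of generic rank $N$ converges. Hence $H$ converges, by \cite{EH}.

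In case (ii), let $H$ be an equivalence from $M_r$ to $M_r'$ and write $\bar H(\zeta)=(\chi',\tau')$. Applying the $L_j$ to $\tau'=\bar\Theta'_r(\chi',H(Z))$, we obtain
\[
\partial_{\chi'}\bar\Theta'_r(\chi',H(Z))=(L\tau')(L\chi')^{-1}.
\]
By Levi nondegeneracy, $Z'\mapsto(\bar\Theta'_r,\partial_{\chi'}\bar\Theta_r')(\chi',Z')$ is an immersion near $0$. Composing with a left inverse, we get \eqref{refl} whenever $(r,x,j^1_xH)$ is close to $(0,0,j^1_0G)$, with $\Psi$ analytic in $r$ and independent of $H$. The map $G$ satisfies this identity for $r=0$. Therefore $\Lambda$ is analytic near $(r,x,t,j^{2k}_xH)=(0,0,0,j_0^{2k}G)$. We choose $\Pi$ and then $B$ accordingly, and apply the formula for the extension to $F_r$ and to $G$.
\end{proof}

\begin{cor}\label{fields}
On a Levi nondegenerate CR manifold of finite type, germs of infinitesimal automorphisms continue along all paths, and formal infinitesimal automorphisms converge.
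\end{cor}

\begin{proof}
An infinitesimal automorphism is the real part of a holomorphic field $Y=(Y^z,Y^w)$ with $Y^w(Z)=\Theta_zY^z(Z)+\Theta_\zeta\bar Y(\zeta)$ on $\cM$. Hence $(L_j\Theta_z)Y^z=-L_j(\Theta_\zeta\bar Y)$. By Levi nondegeneracy these equations can be solved for $Y^z$, and Lemma \ref{chains}(i) applies.
\end{proof}

\subsection{Three known results}

The first result combines the stratification of subanalytic sets \cite{BM} with Paw\l ucki's Puiseux theorem with parameters \cite{Pa}.

\begin{theo}\label{puiseux}
Let $X$, $X'$ be real-analytic manifolds, with $X'$ compact. Let $\Gamma\subset X\times X'$ be closed and subanalytic, with $\dim\Gamma\leq\dim X$. Then there are closed subanalytic sets $E\subset E_1\subset X$, of codimension at least $2$ and $1$ respectively, with the following properties.
\begin{itemize}
\item[(1)] Locally over $X\setminus E_1$, the set $\Gamma$ is a finite disjoint union of graphs of analytic maps.
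\item[(2)] Near each point of $E_1\setminus E$ there are analytic coordinates $(y,r)$ with $E_1=\{r=0\}$. On either side of $E_1$, the maps in {\rm (1)} are analytic functions of $(y,|r|^{1/k})$ up to $r=0$, for some $k\in\bN$.
\end{itemize}
One may require that $E_1$ contains a given analytic hypersurface.
\end{theo}

\begin{theo}[Tumanov \cite{Tu}; see also \cite{MP}]\label{tumanov}
Let $Q=\{\Im w=P\}$ be of finite type at $0$. There are $\varepsilon>0$ and a nonempty open cone $\cC\subset\bR^d$ with the following property. Every bounded measurable CR function on $Q$ is, near $0$, the boundary value of a holomorphic function on the wedge
$W=\{|Z|<\varepsilon,\ \Im w-P\in\cC\}$, with the same bound.
\end{theo}

\begin{theo}[Mir and Zaitsev \cite{MZ}]\label{mz}
Let $Q\subset\bC^N$ be generic and of finite type. Each point of $Q$ has a neighbourhood $\Omega$ in $\bC^N$ such that every germ of a CR map into a sphere, at a point of $Q\cap\Omega$, extends meromorphically to $\Omega$.
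\end{theo}

\section{Centre-free CR manifolds}

\subsection{Definitions}

\begin{definition}
A CR manifold $M'$ is {\it asymmetric} if it has no nonzero germ of infinitesimal automorphism. It is {\it centre-free} if every such germ extends to a global infinitesimal automorphism, and the Lie algebra $\aut(M')$ of the global ones has trivial centre.
\end{definition}

Asymmetric manifolds are centre-free. Suppose that $M'$ is strictly pseudoconvex and of finite type. By Corollary \ref{fields}, asymmetry can be tested at a single point, and the extension of germs is automatic if $M'$ is simply connected. By \eqref{iter}, $\aut(M')$ is finite dimensional.

\subsection{Statement of the main results}

\begin{theo}\label{main}
Let $M$, $M'$ be real-analytic strictly pseudoconvex CR manifolds of finite type, with $M'$ compact and centre-free. Assume one of the following:
\begin{itemize}
\item[(a)] $M$ has depth $2$ or CR dimension $1$;
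\item[(b)] $M'$ is a real-analytic CR submanifold of some $\bC^K$, contained in the boundary of a smoothly bounded strictly pseudoconvex domain.
\end{itemize}
Then every germ of equivalence from $M$ to $M'$ continues, as an equivalence, along every path in $M$. If $M'$ is asymmetric, the continuation has finitely many branches.
\end{theo}

Formal equivalences between Levi nondegenerate manifolds of finite type converge \cite{BER2}, and a local diffeomorphism between compact connected manifolds is a covering. So the theorem has the following consequence.

\begin{cor}\label{global}
In Theorem \ref{main}, assume also that $M$ is compact. Let a formal equivalence $(M,p)\to(M',p')$ be given.
\begin{itemize}
\item[(1)] If $M$ and $M'$ are simply connected, it is the Taylor series of a global CR diffeomorphism $M\to M'$.
\item[(2)] If $M'$ is asymmetric, it is induced by a common finite CR covering of $M$ and $M'$.
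\end{itemize}
\end{cor}

A {\it proper holomorphic correspondence} between domains $D,D'\subset\bC^N$ is an analytic set $V\subset D\times D'$, of pure dimension $N$, whose projections to $D$ and to $D'$ are proper.

\begin{theo}\label{domains}
Let $D,D'\subset\bC^N$, $N\geq2$, be bounded domains with connected, smooth, real-analytic boundaries, and let $\partial D'$ be asymmetric. Then every germ of equivalence from $\partial D$ to $\partial D'$ extends to an irreducible proper holomorphic correspondence between $D$ and $D'$.
\end{theo}

\subsection{The role of the centre}

The hypothesis on the automorphisms cannot be removed from Theorem \ref{main} or from Corollary \ref{global}. Our example imitates the wall crossing of quotients in geometric invariant theory.

\begin{example}\label{example}
On each of the CR spheres $S^3$ and $S^5$, let $A_t$ be the flow of Heisenberg dilations. Removing its two fixed points, we get open sets $S^3_*\simeq S^2\times\bR$ and $S^5_*\simeq S^4\times\bR$, on which $A_t$ acts by translations. Let $\bR$ act on $S^3\times S^3\times S^3\times S^5$ by $(e^{it},e^{-it},A_t,A_t)$, and put
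\begin{align*}
M&=(S^3\times S^3\times S^3_*\times S^5)/\bR\ \simeq\ S^3\times S^3\times S^2\times S^5,\\
M'&=(S^3\times S^3\times S^3\times S^5_*)/\bR\ \simeq\ S^3\times S^3\times S^3\times S^4 .
\end{align*}
Let $\theta_1,\dots,\theta_4$ be the standard contact forms of the factors, and $X$ the generator of the action. Since $\theta_1(X)=1$, the field $X$ is nowhere in $\cD$. Therefore $M$ and $M'$ inherit real-analytic CR structures of CR dimension $5$, codimension $3$ and depth $2$.

Their scalar Levi forms are those of the covectors $\sum c_j\theta_j$ which annihilate $X$. As $\theta_1(X)=1$ and $\theta_2(X)=-1$, at each point there is such a covector with all $c_j>0$. Hence $M$ and $M'$ are strictly pseudoconvex.

Both manifolds are compact and simply connected, and both contain the dense open set $(S^3\times S^3\times S^3_*\times S^5_*)/\bR$. Their second Betti numbers differ. So the identity of this open set does not continue along all paths in $M$.
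\end{example}

\section{Continuation outside a set of codimension two}

In this section $M$ and $M'$ are of finite type, $M'$ is compact, and pseudoconvexity is not assumed. We fix infinitesimal automorphisms $X_1,\dots,X_l$ of $M$ and $X'_1,\dots,X'_l$ of $M'$, where $l=0$ is allowed. By the {\it structure} of either manifold we mean its CR structure together with these fields. We assume:
\begin{itemize}
\item[$(*)$] {\it $M'$ has a Levi nondegenerate point, and no nonzero germ of infinitesimal automorphism of $M'$ commutes with all the $X'_j$.}
\end{itemize}

\subsection{A subanalytic set containing all graphs}

\begin{lem}\label{gamma}
There is a closed subanalytic set $\Gamma\subset M\times M'$, with $\dim\Gamma\leq m$, which contains the graph of every local isomorphism between the two structures.
\end{lem}

\begin{proof}
For $x'\in M'$, let $S_k(x')$ be the space of $(k+1)$-jets at $x'$ of those vector fields along which the Lie derivative of the structure has zero $k$-jet. It is the kernel of an analytic morphism of vector bundles. Outside a proper analytic subset, this morphism and its restriction to the jets of fields vanishing at $x'$ both have maximal rank. On the complement $M'_k$ of this subset, the values at $x'$ of the elements of $S_k(x')$ form a space of constant dimension $e_k$.

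We claim that $e_k=0$ for some $k$. By Baire's theorem there is a Levi nondegenerate point $x'\in\bigcap_kM'_k$. The $S_k(x')$ form a projective system of finite dimensional spaces. If all the $e_k$ were positive, its limit would contain a formal vector field which preserves the structure and is nonzero at $x'$. This field would converge by Corollary \ref{fields}, contradicting $(*)$.

Fix $k$ with $e_k=0$. Let $R$ be the set of pairs $(x,x')\in M\times M'_k$ such that some $(k+1)$-jet of diffeomorphism carries the $k$-jet of the structure at $x$ to the one at $x'$. By the Tarski--Seidenberg theorem, in local charts this is a semialgebraic condition on finitely many Taylor coefficients of the two structures. These coefficients are analytic functions of $(x,x')$. So $R$ is semianalytic in $M\times M'$.

Suppose that a fibre of $R\to M$ has positive dimension. It then contains a regular arc $c(t)$. Translate the $k$-jets of the structure at the points $c(t)$ to the origin of a chart. They form a smooth curve in a single orbit of the Lie group of $(k+1)$-jets of diffeomorphisms, and this curve lifts to the group. Differentiating the lift, we find an element of $S_k(c(0))$ with value $\dot c(0)\neq0$. This contradicts $e_k=0$.

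Hence $\dim R\leq m$. Since $M'_k$ is dense, $\Gamma=\overline R$ has the required properties.
\end{proof}

\subsection{Crossing hypersurfaces}

\begin{prop}\label{codim2}
Let $f$ be a local isomorphism between the two structures, with connected domain. There is a closed subanalytic set $E\subset M$, of codimension at least $2$, such that $f$ continues as a CR map into $M'$ along every path in $M\setminus E$. The germs so obtained form a finite connected covering $\wh M\to M\setminus E$. They are equivalences at generic points, and their graphs lie in $\Gamma$.
\end{prop}

\begin{proof}
Apply Theorem \ref{puiseux} to $\Gamma$. By (F2), we may enlarge $E$ so that $E_1\setminus E$ is nowhere tangent to $\cD$. Every analytic continuation of $f$ is a CR map, and is an isomorphism of the structures at generic points. So its graph lies in $\Gamma$.

It suffices to show that each $x\in M\setminus E$ has a neighbourhood $U$ such that all continuations of $f$, at points of $U$, are restrictions of finitely many analytic maps $U\to M'$. For $x\notin E_1$ this follows from Theorem \ref{puiseux}(1).

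Let $x\in E_1\setminus E$. A continuation of $f$ near $x$ agrees on an open set with one of the finitely many maps of Theorem \ref{puiseux}(2), say on the side $r>0$. That map is therefore CR. Its components in local holomorphic coordinates of the target are convergent series
\[
h=\sum_{a\in\frac1k\bN}r^ah_a(y).
\]
Since $E_1$ is not tangent to $\cD$ at $x$, there is a $(0,1)$-field of the form $\bar L=\partial_r+\sum c_j(y,r)\partial_{y_j}$, with analytic coefficients. Suppose that $a$ is the least non-integer exponent with $h_a\neq0$. Then the coefficient of $r^{a-1}$ in $\bar Lh$ is $ah_a\neq0$, although $\bar Lh=0$. So only integer exponents occur, and the map extends analytically across $E_1$. The extension has values in $M'$ by the identity theorem.

Finally, $M\setminus E$ is connected, so the covering has a constant finite degree.
\end{proof}

We call the local sections of $\wh M$, regarded as maps into $M'$, the {\it sheets} of $f$. Let $h$ be a symmetric function of their values, holomorphic near a power of $M'$ when $M'$ is embedded. It gives a bounded CR function on $M\setminus E$, and this is a CR distribution on all of $M$. Indeed, since $E$ has codimension at least $2$, it can be cut off by functions whose gradients tend to $0$ in $L^1_{\rm loc}$.

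\subsection{Proof of Theorem \ref{domains}}

The hypersurfaces $M=\partial D$ and $M'=\partial D'$ are of finite type \cite{DF} and, being compact, have Levi nondegenerate points. So $(*)$ holds with $l=0$. The transpose of $\Gamma$ contains the graphs of all local equivalences from $M'$ to $M$. Thus Proposition \ref{codim2} applies to the given germ $f$ and also to $f^{-1}$, with exceptional sets $E$ and $E'$.

By the Hartogs--Bochner theorem, the multisymmetric polynomials in the sheets of $f$ extend to bounded holomorphic functions on $D$. The extensions satisfy the same algebraic relations. So they define an analytic set $V\subset D\times\bC^N$, of pure dimension $N$, which is finite and proper over $D$. Near $M\setminus E$ it is the union of the graphs of the sheets. It is irreducible, since $\wh M$ is connected. In the same way $f^{-1}$ defines $V'\subset\bC^N\times D'$, finite and proper over $D'$. By symmetry, it suffices to prove that $V\subset V'$. Let $\pi':V\to\bC^N$ be the second projection.

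{\it Step 1: $V$ and $V'$ have an open piece in common.} The points at which $M'$ touches the boundary of a ball containing $D'$ form a set with nonempty interior. Choose a generic point $x'$ of this interior and a sheet $g$ of $f^{-1}$ at $x'$, so that $g$ is an equivalence and $g(x')\notin E$.

The critical points of a sheet are zeros of a nonzero holomorphic Jacobian. By (F2) they have codimension at least $2$ in $M'$, so paths can avoid them. Hence $g^{-1}$ is a sheet of $f$. By the maximum principle, $\pi'(V)$ lies in every closed ball containing $M'$. So $g^{-1}$ sends the inner side of $M$ to the inner side of $M'$, which proves the claim.

{\it Step 2: a dense subset of $V$ lies in $V'$.} Let $\Sigma\subsetneq V$ be the analytic set consisting of the singular points of $V$ and the critical points of $\pi'$. The set $V^\circ=V\setminus(\Sigma\cup\pi'^{-1}(E'))$ is connected, since $E'$ has codimension at least $3$ in $\bC^N$.

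The points of $V^\circ$ near which $V\subset V'$ form a nonempty open subset. Let $(Z,Z')\in V^\circ$ be in its closure. If $Z'$ were in $M'\setminus E'$, then $Z$ would be in $M$, which is false. So $Z'\in D'$, and $V\subset V'$ near $(Z,Z')$ by the identity theorem. Thus $V^\circ\subset V'$ and $\pi'(V)\subset\overline{D'}$.

{\it Step 3: $\pi'(V)\subset D'$.} Suppose that $(Z,Z')\in V$ with $Z'\in M'$. Then $\pi'$ is not open at this point, while $\pi'(V\setminus\Sigma)\subset D'$. Take a small holomorphic disc in $V$, centred at $(Z,Z')$, which meets $\Sigma$ only at its centre. Its projection lies in $\overline{D'}$, has boundary in $D'$, and is moved into $D'$ by all small translations along the inner normal at $Z'$.

By the continuity principle, the holomorphic functions on $D'$ extend to a neighbourhood of $Z'$. So $V'$ extends to an analytic set which is finite over this neighbourhood. By Step 2, this set contains the germ of $V$ at $(Z,Z')$. Then $\pi'$ is finite, and hence open, at $(Z,Z')$. This is a contradiction.

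Steps 2 and 3 give $V\subset V'$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Notation}\label{notation}

From now on, $M$ and $M'$ are as in Theorem \ref{main} and $f$ is a germ of equivalence. If $M'$ is asymmetric, we take $l=0$. Otherwise, let $X'_1,\dots,X'_l$ be a basis of $\aut(M')$ and replace $M$ by its universal covering. By Corollary \ref{fields}, the fields $X_j=f^*X'_j$ then extend to $M$. In both cases $(*)$ holds, and we have the covering $\wh M\to M\setminus E$ of Proposition \ref{codim2}. Let $\nu$ be its degree.

Fix any point $p\in M$ and adapted coordinates at $p$, with model surface $Q$. We parametrise $M$, $M_r$ and $Q$ by $y=(z,u)$. Apply Theorem \ref{puiseux}, along $\{r=0\}$, to the closure of
\[
\{(y,r,x'):\ r>0,\ (\delta_ry,x')\in\Gamma\}.
\]
We find that, for $y_0\in Q$ outside a nowhere dense set, all $\nu$ sheets $F$ are defined at $\delta_ry$ for $y$ near $y_0$ and small $r>0$. Moreover, $F(\delta_ry)$ is analytic in $(y,r^{1/k})$ up to $r=0$.

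For each $r$, the map $F\circ\delta_r$ is CR on $M_r$, and $M_r$ depends analytically on $r$. After complexifying, we therefore get a convergent expansion
\begin{equation}\label{expansion}
F(\delta_rZ)=\sum_{a\in\frac1k\bN}r^aF_a(Z),\qquad \cE F_a=aF_a,
\end{equation}
in local holomorphic coordinates of the target, with $F_a$ holomorphic near $y_0$ in $\bC^N$. The least $a$ with $F_a\neq0$ is called the {\it order} and is denoted by $\ord$. We use the same term for components, and for matrices and quotients of such series.

We may replace $y_0$ by a nearby point, so that finitely many nonzero leading coefficients do not vanish at $y_0$. We may also replace it by $\delta_sy_0$, so that it is as close to $0$ as we wish. We do both without further mention.

\subsection{The term of weight zero}

The term $F_0$ is a CR map from a neighbourhood of $y_0$ in $Q$ into $M'$, and it is invariant under dilations. The next proposition is the only place where (a) or (b) is used.

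\begin{prop}\label{zero}
The point $y_0$ can be chosen so that $F_0$ is constant for every sheet $F$.
\end{prop}

\begin{proof}
{\it Case 1: $n=1$.} If $F_0$ is not constant, then by (F1) and (F3) it is an equivalence near some point. This contradicts $\cE F_0=0$.

{\it Case 2: $M$ has depth $2$.} Here $Q$ is the quadric $\Im w=\cH(z,z)$, and the convex hull $\cC$ of the vectors $\cH(v,v)$ has nonempty interior. Identify $TQ/\cD$ with $\bR^d$ by means of the form $dw-2i\cH(dz,z)$. The Levi form at each point is then a fixed real multiple of $\cH$, and the class of the real dilation field is $2u$. Choose $y_0$ with $u$ in the interior of $\cC$.

For $y$ near $y_0$, let $\xi'$ be a covector at $F_0(y)$ with positive definite Levi form, and let $\xi=F_0^*\xi'$. Then
\[
\xi(\cL(v,v))=\xi'(\cL'(dF_0v,dF_0v))\geq0\qquad (v\in\cD^{10}_y).
\]
So the linear form $\xi$ does not change sign on $\cC$. It vanishes at the interior point $u$, because $\cE F_0=0$. Thus $\xi=0$, and consequently $dF_0$ vanishes on $\cD_y$. By (F1), $F_0$ is constant.

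{\it Case 3: condition {\rm (b)} holds.} Let $W$ and $\cC$ be as in Theorem \ref{tumanov}. At a point $y=(0,u)$ of $Q$ we have
\[
\frac{d}{d\vartheta}\Big|_{\vartheta=0}(\Im w-P)(\delta_{e^{i\vartheta}}y)=(m_1u_1,\dots,m_du_d).
\]
Hence there is an open set of points $y\in Q$, accumulating at $0$, such that $\delta_{e^{i\vartheta}}y\in W$ for all small $\vartheta>0$. Choose $y_0$ in this set, and let $\phi_1,\dots,\phi_\nu$ be the terms $F_0$ of the sheets.

Every boundary point of a strictly pseudoconvex domain is a peak point for functions holomorphic near the closure. So there is a function $h$, holomorphic near $M'$, with $h(\phi_1(y_0))=1$ and $|h|<1$ elsewhere on $M'$. For $j\geq1$, let $s_j$ be the sum of $(h\circ F)^j$ over all sheets $F$. It is a CR distribution on $M$, and $|s_j|\leq\nu$.

A weak-$*$ limit of $s_j\circ\delta_r$, as $r\to0$, is a CR function on the whole of $Q$. It is bounded by $\nu$, and near $y_0$ it equals $\sum_i(h\circ\phi_i)^j$. By Theorem \ref{tumanov} and the uniqueness of the extension,
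\[
\Big|\sum_{i=1}^\nu(h\circ\phi_i)^j\Big|\leq\nu\qquad\text{on }W\text{ near }y_0,\ \text{for all }j.
\]
It follows that $|h\circ\phi_i|\leq1$ there for every $i$.

The holomorphic function $h\circ\phi_1$ is annihilated by $\cE$. So it takes the value $1$ at the point $\delta_{e^{i\vartheta}}y_0$, which is interior to $W$. By the maximum principle $h\circ\phi_1\equiv1$, and thus $\phi_1$ is constant. The same argument applies to each $\phi_i$.
\end{proof}

\subsection{A finer analysis of the leading terms}

Fix $y_0$ as in Proposition \ref{zero}, and fix a sheet $F$. Let $p'\in M'$ be the value of $F_0$. Choose adapted coordinates $(z',w')$ at $p'$, and mark the associated objects with primes. We first bound the derivative of $F$ from above, and then from below.

\begin{lem}\label{upper}
As $r\to0$, the maps $F^r=\delta'^{-1}_r\circ F\circ\delta_r$ converge uniformly near $y_0$ to a holomorphic map $G$, which sends $Q$ into $Q'$ and intertwines $\delta_r$ with $\delta'_r$.
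\end{lem}

\begin{proof}
Let $a$ be the least of the numbers $\ord(z'_j\circ F)$ and $\ord(w'_k\circ F)/m'_k$. We know that $a>0$, and we have to prove that $a\geq1$.

The maps $\delta'^{-1}_{r^a}\circ F\circ\delta_r$ converge to a nonzero holomorphic map $H$, which sends $Q$ into $Q'$. Suppose that $z'\circ H=0$. Then $w'\circ H$ is real on $Q$, hence constant, and hence zero, because it has positive weight. So some component $g$ of $z'\circ H$ is nonzero, and $\cE g=ag$.

By strict pseudoconvexity, there is a real linear combination $\xi'(w')$ of the variables of weight $2$ such that $\xi'\circ\cH'$ is positive definite. The map $(z',\xi'(w'))$ sends $Q'$ into a Heisenberg hypersurface, which is birationally equivalent to a sphere. By Theorem \ref{mz}, $g$ extends meromorphically to a neighbourhood of $0$, say $g=g_1/g_2$.

Compare the terms of least weight in $g_2\,\cE g_1-g_1\,\cE g_2=a\,g_1g_2$. We see that $a$ is the difference of the weighted orders of $g_1$ and $g_2$ at $0$. So $a$ is a positive integer.
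\end{proof}

Split the matrix $(dF)^{-1}$ into its first $n$ rows $Y^z$ and its last $d$ rows $Y^w$. The next lemma plays the role of the Hopf lemma. For maps which are holomorphic at $p$, a transversality theorem of this kind is due to Ebenfelt and Son \cite{ES}.

\begin{lem}\label{lower}
We have $\ord Y^w\geq0$ and $\ord Y^z>-1$. The term of weight $0$ in $Y^w$ is constant, and it is real on $T_{p'}M'$.
\end{lem}

\begin{proof}
Let $\kappa=\min(\ord Y^w,\ \ord Y^z+1)$. Let $e\in T_{p'}M'$, and extend it to an analytic vector field tangent to $M'$. Its pull-back $(V^z,V^w)$ by $F$ is tangent to $M$, that is,
\[
\Im V^w=2\Re(\Phi_zV^z)+\Phi_u\Re V^w .
\]
At the point $\delta_ry$ we have $\Phi_u=O(r)$ and $\Phi_z=r\cH(\cdot,z)+O(r^2)$. Also $F(\delta_ry)\to p'$. Divide the equation by $r^\kappa$ and let $r\to0$. For the holomorphic maps $A=Y^w_\kappa e$ and $B=Y^z_{\kappa-1}e$ we get
\begin{equation}\label{linear}
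\Im A=2\Re\cH(B,z)\qquad\text{on }Q\text{ near }y_0 .
\end{equation}

Write $\cH(z,z)=\beta(z,\bar z)$ with $\beta$ bilinear. The complexification of \eqref{linear} is
\[
A(Z)-\bar A(\zeta)=2i\,\beta(B(Z),\chi)+2i\,\beta(z,\bar B(\zeta)).
\]
Applying the fields $L_j$, we express $\beta(B(Z),\cdot)$ linearly through the $1$-jet of $(\bar A,\bar B)$ at $\zeta$. Since $\cH$ is nondegenerate, $(A,B)$ satisfies a linear reflection identity with polynomial coefficients.

By Lemma \ref{chains}(i), $A$ and $B$ extend holomorphically to $0$. They are homogeneous of weights $\kappa$ and $\kappa-1$. The space $T_{p'}M'$ spans $\bC^N$ over $\bC$, so they are not both zero for some $e$. Hence $\kappa\geq0$.

If $\kappa>0$, there is nothing more to prove. If $\kappa=0$, then for every $e$ we have $B=0$, while $A$ is constant, and real by \eqref{linear}.
\end{proof}

This proof uses only that $F$ is generically an equivalence, that it has an expansion \eqref{expansion} with $F_0$ constant, and that the source is Levi nondegenerate and of finite type.

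\begin{prop}\label{iso}
The map $G$ is a polynomial automorphism of $\bC^N$, and it induces an equivalence $(Q,0)\to(Q',0)$.
\end{prop}

\begin{proof}
{\it Step 1: $G$ is an equivalence near $y_0$.} Let $x=\delta_ry\in M$, with $y$ near $y_0$, and put $\varrho=\Im w-\Phi$. The inverse of $dF$ induces a linear map $T_{F(x)}M'/\cD'\to T_xM/\cD$, which is represented by $\partial\varrho\circ(dF)^{-1}$. Its norm is $O(|Y^w|+r|Y^z|)$, and this is bounded as $r\to0$ by Lemma \ref{lower}. This linear map sends $\cL'(dFv,dFv)$ to $\cL(v,v)$. Since $M$ is strictly pseudoconvex, for $v\in\cD^{10}_x$ we obtain
\[
|v|^2\leq C_1|\cL(v,v)|\leq C_2|\cL'(dFv,dFv)|\leq C_3|dFv|^2,
\]
with constants independent of $r$.

Vectors in $\cD$ and $\cD'$ can be measured by $|dz|$ and $|dz'|$, and the dilations multiply both by $r$. So the same inequality holds for $F^r$, and in the limit for $G$. By (F3), $G$ is an equivalence near $y_0$.

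{\it Step 2: $z\circ G^{-1}$ is linear.} By the remark before the proposition, Lemma \ref{lower} applies to $G:Q\to Q'$. Write $G^{-1}$ as $(z,w)=(z(Z'),w(Z'))$. All entries of its Jacobian matrix are homogeneous.

The derivatives $\partial z/\partial w'_l$ have weight $1-m'_l\leq-1$, so they vanish. If $m_k=2$, then $\partial w_k/\partial w'_l$ has weight $2-m'_l$. So it vanishes for $m'_l>2$ and is a real constant for $m'_l=2$. Thus $z=g(z')$, and for $m_k=2$
\[
w_k=\sum_{m'_l=2}c_{kl}\,w'_l+h_k(z'),\qquad c_{kl}\in\bR .
\]
Since $G^{-1}$ sends $Q'$ into $Q$, for these $k$ we have
\[
\cH_k(g,g)=\sum_l c_{kl}\,\cH'_l(z',z')+\Im h_k(z').
\]
Take a real combination of these equations for which the form on the left is positive definite, and apply $\partial\bar\partial$. For each $v$, the holomorphic map $z'\mapsto dg(z')v$ then has constant Hermitian norm, so it is constant. Being homogeneous of weight $1$, $g$ is linear.

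{\it Step 3: $G^{-1}$ and $G$ are polynomial.} Suppose that $z,w_1,\dots,w_{k-1}$ are polynomials in $Z'$. The polynomial $P_k$ involves only these variables, so $\Im w_k(Z')$ equals a polynomial on $Q'$. This is a reflection identity of the form $w_k(Z')=\bar w_k(\zeta')+(\text{polynomial})$. By Lemma \ref{chains}(i), $w_k$ is holomorphic at $0$. Being homogeneous, it is a polynomial.

By induction $G^{-1}$ is polynomial. Exchanging the roles of $Q$ and $Q'$ in Steps 2 and 3, we find that $G$ is polynomial too. By the identity theorem, the two maps are inverse to each other on $\bC^N$ and exchange $Q$ and $Q'$. They fix $0$ by homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The maps $F^r$ send $M_r$ into $M'_r$ and converge near $y_0$ to $G$. By Proposition \ref{iso}, $G$ is an equivalence $(M_0,0)\to(M'_0,0)$. We may assume that $y_0$ lies in the ball $B$ of Lemma \ref{chains}(ii). For small $r$, the map $F^r$ then extends holomorphically to $B$ and is close to $G$ there. In particular, it is biholomorphic near $0$.

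Undoing the dilations, we see that the sheet $F$ coincides, near the points $\delta_sy_0$ with $s$ small, with a germ of equivalence at $p$. This holds for each of the $\nu$ sheets. Let $U$ be a connected neighbourhood of $p$ on which the $\nu$ germs are defined and are equivalences. Since $U\setminus E$ is connected, they give $\nu$ distinct sections of $\wh M$ over $U\setminus E$, and hence all of them.

The point $p\in M$ was arbitrary. So $\wh M$ extends to a covering of degree $\nu$ of the whole of $M$, consisting of germs of equivalences. It contains the germ $f$, because $f$ is a sheet outside $E$. Lifting paths to this covering continues $f$ along every path. If $M'$ is asymmetric, we did not replace $M$ by its universal covering in \S\ref{notation}, and the continuation has $\nu$ branches. \qed

\end{document}
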